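\documentclass[10pt,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
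\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{The h-marks of endotrivial complexes over Green functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $R$ a commutative Green functor for $G$. We determine which functions are the h-marks of invertible complexes of projective $R$-modules. This extends Miller's classification of endotrivial complexes, which is the case of the constant Green functor of a field. The Borel-Smith conditions remain sufficient in characteristic $2$. In odd characteristic they do not, even for $p$-groups, and we find the missing condition, which is expressed by line bundles and Euler classes. In mixed characteristic there are also a sign condition and a gluing obstruction. For every $G$, we compute the least integer $m$ such that $m$ times any Borel-Smith function is realized, over every $R$. We also classify the invertible complexes of semilinear permutation modules over any commutative ring with a $G$-action.
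\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. Over a field $k$ of characteristic $p$, the invertible objects in the bounded homotopy category of $p$-permutation $kG$-modules are called endotrivial complexes. Miller \cite[Corollary 6.4]{Mil25} classified them by a split exact sequence
\begin{equation}\label{eq:miller}
0\to \Hom(G,k^\times)\to \calE_k(G)\xrightarrow{h} CF_b(G,p)\to 0,
\end{equation}
in which the h-marks $h$ record the homological degrees of the Brauer constructions and $CF_b(G,p)$ is the group of Borel-Smith functions. Fuhrmann \cite{Fuh25} gave a topological proof for $p$-groups, and G\'omez and Miller \cite{GM26} extended the classification to commutative Noetherian coefficient rings. The analogous problem for the equivariant sphere spectrum was studied by tom Dieck and Petrie \cite{tDP82}, Bauer \cite{Bau89}, Fausk, Lewis and May \cite{FLM01}, and Krause \cite{Kra20}.

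The $p$-permutation modules are the finitely generated projective modules over the constant Green functor $\ul k$. In this paper we replace $\ul k$ by an arbitrary commutative Green functor $R$, with no finiteness hypothesis. Examples include Burnside rings, representation rings, and the fixed points of a ring with a $G$-action. We write $\calE(R)$ for the Picard group of the bounded homotopy category of finitely generated projective $R$-modules. The h-marks are now functions on the spectra of the Brauer quotients $\ol R(H)$. A standard argument identifies the kernel of $h$ with the group $\Pic(R)$ of invertible modules, and Miller's theorem shows that the image lies in a group $CF_b(R)$ of Borel-Smith functions. The problem is to find the image.

In characteristic $2$, the sequence \eqref{eq:miller} generalizes without change.

\begin{theorem*}[Corollary \ref{cor:two}]
If $2$ is nilpotent in $R$, there is a split exact sequence
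\[0\to\Pic(R)\to\calE(R)\xrightarrow{h}CF_b(R)\to 0.\]
\end{theorem*}

For odd $p$ this fails, already for $G=C_p\times C_p$ in characteristic $p$. The missing condition is \emph{orientability} (Definitions \ref{def:orientation} and \ref{def:orientable}). It asks for line bundles on the schemes $\Spec\ol R(H)$, with isomorphisms between them along fixed loci, subject to one explicit identity for each section $C_p\times C_p$. Let $CF_{or}(R)\le CF_b(R)$ be the group of orientable functions.

\begin{theorem*}[Theorems \ref{thm:main} and \ref{thm:vanishing}]
For every commutative Green functor $R$, the image of $h$ is the kernel of a homomorphism $\delta\colon CF_{or}(R)\to\Ob(R)$, where $\Ob(R)$ is the cokernel of an explicit map between groups of invertible modules. We have $\delta=0$, and hence a split exact sequence
\[0\to\Pic(R)\to\calE(R)\xrightarrow{h}CF_{or}(R)\to 0,\]
if some prime is nilpotent in $R$, if $R$ is a $\Z_{(p)}$-algebra with $p$ odd, if $G$ is a $p$-group with $p$ odd, or if all the rings $R(H)$ are finitely generated abelian groups.
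\end{theorem*}

Example \ref{ex:delta} shows that $\delta$ can be nonzero. We also determine exactly how far $h$ can be from surjecting onto $CF_b(R)$. For a prime $p$ dividing $|G|$, with Sylow $p$-subgroup $S$, set
\[
m_p(G)=\begin{cases}2 & \text{if } p=2,\\ |N_G(S):C_G(S)| & \text{if $p$ is odd and $S$ is cyclic},\\ p-1&\text{if $p$ is odd and $S$ is not cyclic},\end{cases}
\]
and let $m(G)$ be the least common multiple of these numbers.

\begin{theorem*}[Theorems \ref{thm:exponent} and \ref{thm:optimal}]
For every commutative Green functor $R$ we have
\[m(G)\cdot CF_b(R)\subseteq\im(h)\subseteq CF_b(R),\]
and $\calE(R)\cong\Pic(R)\times CF_b(R)$ as abstract groups. For every $G$ there is an $R$ for which $CF_b(R)/\im(h)$ has exponent exactly $m(G)$.
\end{theorem*}

The proofs rest on two cases in which we describe the whole group $\calE(R)$ by commutative algebra. The first is that of a ring with a $G$-action (Theorem \ref{thm:fixed}), which contains \eqref{eq:miller} and covers the coefficient rings of \cite{GM26}. The second is that of a Green functor on which Frobenius is bijective (Theorem \ref{thm:perfect}).

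We use the $p$-group case of Miller's theorem as an input, and several of our methods have precedents. Our covers are a Zariski version of Balmer's sipp topology \cite{Bal15}. Gluing one conjugacy class of subgroups at a time is an algebraic form of Krause's isotropy separation \cite{Kra20}. Passing to the perfection in order to glue line bundles is familiar from \cite{BS17}.

\textbf{Notation and conventions:} All Green functors are commutative; see \cite{Bou97} for background. We regard Mackey functors as functors on finite $G$-sets, and write $M(H)$ for $M(G/H)$ and $W_H$ for $N_G(H)/H$. If $G$ acts on a commutative ring $B$, then $\ul B$ is the \emph{fixed point functor} $X\mapsto\Map_G(X,B)$. Picard groups are written additively. A function and its pullback along a homomorphism of Green functors are denoted by the same letter.

\section{Green functors and h-marks}

Let $R$ be a Green functor. We call the modules $R_X=R(X\times-)$, for finite $G$-sets $X$, \emph{free}. They are projective and self-dual, and they satisfy $M\otimes_RR_X=M(X\times -)$ and $\Hom(R_X,R_Y)=R(Y\times X)$. Let $\calP(R)$ be the category of their direct summands, and put $\calK(R)=K^b(\calP(R))$. For example, evaluation at $G/1$ identifies $\calP(\ul B)$ with the category of summands of the semilinear permutation modules $B[X]$.

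\begin{definition}
An \emph{endotrivial complex} over $R$ is an invertible object of $\calK(R)$. We write $\calE(R)$ and $\Pic(R)$ for the Picard groups of $\calK(R)$ and $\calP(R)$.
\end{definition}

Both groups commute with filtered colimits of Green functors.

The \emph{Brauer quotient} of an $R$-module $M$ at $H$ is $\ol M(H)=M(H)/\sum_{K<H}\tr_K^HM(K)$. It is an $\ol R(H)$-module with a semilinear action of $W_H$. If all Brauer quotients of $M$ vanish, then $M=0$. An element of $X^H$ is a map $G/H\to X$, and restriction along these maps defines
\[\beta_H\colon R(X)\to R^{[H]}(X):=\Map_{W_H}(X^H,\ol R(H)).\]
By the Mackey formula this is a homomorphism of Green functors, the transfers of $R^{[H]}$ being sums over fibers. We have $\ol{R_X}(H)=\Map(X^H,\ol R(H))$, and a morphism $a\in R(Y\times X)$ induces the matrix $\beta_H(a)$. Thus the Brauer quotient is a tensor functor on $\calP(R)$. We set
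\[\beta=(\beta_H)\colon R\to\wt R:=\prod_{[H]}R^{[H]},\]
where $H$ runs over representatives of the conjugacy classes of subgroups. Part (a) of the next lemma goes back to Th\'evenaz \cite{The88}.

\begin{lemma}\label{lem:ghost}
\begin{enumerate}
\item The ideal $\ker\beta$ is nilpotent, and a power of $|G|$ annihilates $\coker\beta$.
\item The nilpotent elements form an ideal of $R$, which is a filtered union of nilpotent ideals.
\item If $pR=0$ and all rings $R(X)$ are reduced, then $F(a)=a^p$ is an endomorphism of the Green functor $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) List the representatives $H_1,\dots,H_r$ by increasing order, and let $I_j$ be the ideal of sums of transfers from $H_1,\dots,H_j$. Frobenius reciprocity gives $(\ker\beta)I_j\subseteq I_{j-1}$. Next, lift the values of $f\in R^{[H]}(X)$ to an element of $R(G/H\times X)$ and transfer it to $X$. The result has $H$-component $|W_H|f$, and its $K$-component is zero unless $K$ is subconjugate to $H$. The claim about the cokernel follows by triangularity.

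(b) By (a), an element $a$ is nilpotent if and only if all values of $\beta(a)$ are. This property is preserved by transfers. The values of $\beta$ on an ideal generated by finitely many nilpotent elements lie in finitely generated nil ideals of the rings $\ol R(H)$. So a power of such an ideal lies in $\ker\beta$.

(c) The element $\tr(a)^p-\tr(a^p)$ lies in $\ker\beta$, which is zero.
\end{proof}

\begin{definition}
For a prime $p$, let $R_p$ be the quotient of $R/pR$ by its nilpotent elements, and let $R_p^\infty$ be the colimit of $R_p\xrightarrow{F}R_p\xrightarrow{F}\cdots$. We use the same notation for rings. We call $R$ \emph{perfect} if $pR=0$ and $F$ is bijective on every $R(X)$.
\end{definition}

In a perfect Green functor, the image of each transfer is stable under $F$ and $F^{-1}$. In particular the Brauer quotients are perfect rings. In general we have $\ol{R_p^\infty}(H)=\ol R(H)_p^\infty$.

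\begin{definition}
A \emph{point} of $R$ is a pair $(H,x)$, where $H\le G$ and $x\colon\ol R(H)\to k$ is a ring homomorphism to an algebraically closed field. Its \emph{inertia group} $I(H,x)$ is the stabilizer of $x$ in $W_H$. The \emph{fiber} of $C\in\calK(R)$ is $C(H,x)=\ol C(H)\otimes_xk$, a complex of summands of permutation $kI(H,x)$-modules.
\end{definition}

Suppose that $k$ has characteristic $p$ and that $P/H$ is a $p$-subgroup of $I(H,x)$. Put $x_P=x\circ\res^P_H$. For $K<P$, the value $x_P(\tr_K^Pa)$ is the sum of a $P/H$-invariant function on $(P/K)^H$. This set has no $P/H$-fixed point, so the sum is zero. Hence $(P,x_P)$ is a point. Comparing matrices shows that $C(P,x_P)$ is the Brauer construction of $C(H,x)$ at $P/H$.

\begin{definition}
A conjugation invariant integer-valued function $f$ on the $p$-subgroups of a finite group is \emph{Borel-Smith} if the following hold for all $p$-subgroups $K\trianglelefteq T$.
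\begin{itemize}
\item If $T/K\cong C_p\times C_p$, then $f(K)-f(T)=\sum_{K<M<T}(f(M)-f(T))$.
\item If $T/K\cong C_p$ with $p$ odd, then $f(K)\equiv f(T)\bmod 2$.
\item If $T/K\cong C_4$ (resp. $Q_8$) and $M/K$ is its subgroup of order $2$, then $f(K)\equiv f(M)$ modulo $2$ (resp. $4$).
\end{itemize}
Let $CF(R)$ be the group of $G$-invariant locally constant functions $\coprod_{H\le G}\Spec\ol R(H)\to\Z$. We write $d(H,x)$ for the value of $d$ at $\ker x$. The subgroup $CF_b(R)$ consists of those $d$ for which $P/H\mapsto d(P,x_P)$ is Borel-Smith on the $p$-subgroups of $I(H,x)$, for every point $(H,x)$ of characteristic $p>0$.
\end{definition}

Both groups pull back along homomorphisms of Green functors. We use the following two results.

\begin{theorem}\label{thm:input}
Let $P$ be a finite $p$-group.
\begin{enumerate}
\item \cite[Theorem 4.6]{Mil25} The h-marks of an endotrivial complex of $kP$-modules, for a field $k$ of characteristic $p$, form a Borel-Smith function.
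\item \cite{DH81}, \cite[Theorem III.5.4]{tD87} Every Borel-Smith function on $P$ has the form $K\mapsto\dim V^K$ for a virtual real representation $V$.
\end{enumerate}
\end{theorem}

\begin{prop}\label{prop:basic}
\begin{enumerate}
\item A morphism in $\calK(R)$ is invertible if and only if it is a quasi-isomorphism on all fibers. A complex $C$ is endotrivial if and only if each fiber has one-dimensional total homology.
\item The degree $h_C(H,x)$ of this homology defines a homomorphism $h\colon\calE(R)\to CF_b(R)$ with kernel $\Pic(R)$.
\item If $R(G)$ is local and $\ol R(G)\ne0$, then $\Pic(R)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that a morphism in $\calP(R)$ is surjective on all fibers. The Brauer quotients of its cokernel vanish by Nakayama's lemma, so it is a split epimorphism. Apply this to the lowest differential of a complex, and dually to the highest one. We find that a complex whose fibers have homology only in degree $0$ is homotopy equivalent to a module in degree $0$. This module is zero if the fibers are acyclic. Part (a) follows by considering cones, in particular the cone of $C^*\otimes C\to R$, and so does the description of $\ker h$. The function $h_C$ is locally constant because $\ol C(H)$ is an invertible complex of $\ol R(H)$-modules. It is Borel-Smith by Theorem \ref{thm:input}(a).

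For (c), let $L$ be invertible and let $(G,x)$ be a point over the maximal ideal. Choose elements of $L(G)$ and $L^*(G)$ which are nonzero in the fibers at $(G,x)$. The resulting composite $R\to L\to R$ is a unit. So $R$ is a summand of $L$, and the complement has zero fibers.
\end{proof}

We call $h_C$ the \emph{h-marks} of $C$, and say that $d$ is \emph{realized} if $d\in\im(h)$. We write $L_H(C)$ for the total homology of $\ol C(H)$, which is an invertible $\ol R(H)$-module with a semilinear $W_H$-action.

\begin{remark}\label{rem:change}
A Green functor $S$ for $N\le G$ has a \emph{coinduction} $X\mapsto S(\Res^G_NX)$, whose Brauer quotient at $K$ is $\prod_{gN\in(G/N)^K}\ol S(K^g)$. For $N$ normal, a Green functor $S$ for $G/N$ has an \emph{inflation} $X\mapsto S(X^N)$, whose Brauer quotient at $K$ is $\ol S(K/N)$ if $N\le K$ and zero otherwise. Neither operation changes the tensor category $\calP$, the conjugacy classes of points, or their inertia groups. In this way we identify $R^{[H]}$ with the fixed point functor of the $W_H$-ring $\ol R(H)$.
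\end{remark}

\section{Lifting and gluing}

We adapt three standard techniques to endotrivial complexes.

\begin{lemma}\label{lem:nil}
If $J$ is an ideal of nilpotent elements of $R$, then $\calE(R)\to\calE(R/J)$ is an isomorphism.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:ghost}(b) we may assume that $J^2=0$. The two Green functors have the same points. Let $C$ be endotrivial over $R/J$. Idempotents lift, so we can lift the terms of $C$, and then lift its differential to a map $\partial$ of degree $-1$. The graded endomorphisms that vanish modulo $J$ form the complex $(C^*\otimes C\otimes_{R/J}J)(G)$, which has homology only in degree $0$. So the cycle $\partial^2$ is the boundary of some $\eta$ in this complex, and $(\partial-\eta)^2=0$. The lift is endotrivial by Proposition \ref{prop:basic}(a).

An element of the kernel has zero h-marks, so it is a module $L$. A trivialization modulo $J$ lifts to a map $R\to L$, which is invertible on all fibers.
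\end{proof}

\begin{lemma}\label{lem:milnor}
Let $R=S\times_TS'$ be a fiber product of Green functors, with $S\to T$ surjective. If $C\in\calK(S)$ and $D\in\calK(S')$ have isomorphic images in $\calK(T)$, then some object of $\calK(R)$ has images $C$ and $D$.
\end{lemma}
\begin{proof}
Put $\Omega=\coprod_HG/H$. Then $\calP(R)$ is the category of finitely generated projective modules over the endomorphism ring $R(\Omega\times\Omega)$ of $R_\Omega$. The four endomorphism rings form a fiber square with one surjective side. By Milnor patching \cite[\S2]{Mil71}, $\calP(R)$ is therefore the $2$-fiber product of $\calP(S)$ and $\calP(S')$ over $\calP(T)$. It suffices to choose representatives whose images $C_T$ and $D_T$ are isomorphic as complexes.

Call a complex $M\xrightarrow{1}M$ a disc. After adding discs, we may assume that $C$ and $D$ vanish above some degree $n$ and are free below it. Choose a finite sum $U$ of free discs over $T$, in degrees at most $n$, which surjects onto $D_T$. Together with a homotopy equivalence $C_T\to D_T$, this gives a degreewise split surjection with contractible kernel $V$. Hence $C_T\oplus U\cong D_T\oplus V$.

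Write $V$ as a sum of discs on modules $V_i$ in degrees $i+1$ and $i$, for $i<n$. Each $V_i\oplus V_{i-1}$ with $i<n$ is stably free, so by ascending induction each $V_i$ is. After adding free discs to $U$ and $V$, both are sums of free discs. They then lift to $S$ and $S'$, and we add the lifts to $C$ and $D$.
\end{proof}

For $f\in R(H)$, let $R[1/f]$ be the Green functor for $H$ obtained by restricting $R$ and inverting $f$. For a point $(H,x)$, let $R_{(x)}$ be the colimit of the $R[1/f]$ with $x(f)\neq 0$. Proposition \ref{prop:basic}(c) applies to $R_{(x)}$. Endotrivial complexes, isomorphisms, and equalities of locally constant functions over $R_{(x)}$ all spread out to some $R[1/f]$.

\begin{definition}
Consider finitely many elements $f_i\in R(H_i)$ such that every point $(H,x)$ satisfies $H=H_i$ and $x(f_i)\ne0$ for some $i$. The associated \emph{cover} is the $R$-algebra
\[R'(X)=\prod_iR(G/H_i\times X)[1/f_i],\]
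which is the product of the coinductions of the $R[1/f_i]$.
\end{definition}

By quasi-compactness, if we choose an $f$ with $x(f)\ne0$ for every point $(H,x)$, then finitely many of these elements define a cover. In particular, every invertible module becomes trivial on a cover.

\begin{lemma}\label{lem:descent}
Let $R'$ be a cover of $R$. The groupoid of endotrivial complexes over $R$ is equivalent to the groupoid of endotrivial complexes over $R'$ with a descent datum, that is, an isomorphism between the two images in $\calK(R'\otimes_RR')$ satisfying the cocycle condition.
\end{lemma}
\begin{proof}
We have $M\otimes_RR'=\prod_iM(G/H_i\times-)[1/f_i]$, so $R'$ is flat. If $M\ne0$ and $H$ is minimal with $M(H)\ne0$, then $M(H)$ is an $\ol R(H)$-module. Thus $M(H)[1/f_i]\ne0$ for some $i$ with $H_i=H$, and $R'$ is faithfully flat.

The usual proof of flat descent now applies to the derived $\infty$-category $\calD(R)$. Base change to $R'$ is t-exact and conservative. If a cosimplicial object splits after base change, then its cosimplicial homology modules have no higher cohomology, so its totalization commutes with base change. The Barr-Beck descent criterion \cite[Corollary 4.7.5.3]{Lur17} gives $\calD(R)\simeq\operatorname{Tot}\calD(R'^{\otimes(\bullet+1)})$. Passing to invertible objects commutes with limits \cite[Proposition 2.2.3]{MS16}. Since the unit is finitely generated projective, invertible objects lie in $\calK$ and have discrete automorphism spaces. So the limit is a limit of ordinary groupoids.
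\end{proof}

\section{The case of rings with a group action}

In this section $B$ is a commutative ring with a $G$-action. A point of $\ul B$ at the trivial subgroup is a homomorphism $y\colon B\to k$, and we write $I_y$ for its inertia group. Here $p$ is the characteristic of $k$. If this is zero, a $p$-subgroup means the trivial subgroup.

\begin{lemma}\label{lem:points}
If $K\le G$ and $Q$ is a Sylow $p$-subgroup of $K\cap I_y$, then $y\circ\tr_Q^K$ is nonzero on $B^Q$. Consequently the points of $\ul B$ are the pairs $(P,y_P)$ with $P$ a $p$-subgroup of $I_y$.
\end{lemma}
\begin{proof}
For any subgroup $Q$, the ring $B$ is integral over $B^Q$, every homomorphism $B^Q\to k$ extends to $B$, and $Q$ permutes the extensions transitively. So exactly $|K\cap I_y:Q|$ of the homomorphisms $b\mapsto y(gb)$, for $gQ\in K/Q$, agree with $y$ on $B^Q$. This number is nonzero in $k$, and distinct ring homomorphisms are linearly independent. This proves the first claim. For the second, extend a point $(K,x)$ to some $y$; the first claim forces $Q=K$.
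\end{proof}

\begin{definition}\label{def:admissible}
Let $L$ be an invertible $B$-module with a semilinear $G$-action, and let $d\in CF_b(\ul B)$. The pair $(L,d)$ is \emph{admissible} if, for every $y$ and every $p$-subgroup $P\le I_y$, the localization of $L$ at $\ker y$ has a generator $v$ with
\begin{equation}\label{eq:sign}
gv=(-1)^{d(1,y)-d(\langle g\rangle,y_{\langle g\rangle})}\,v\qquad\text{for all }g\in P.
\end{equation}
\end{definition}

For odd $p$, the Borel-Smith conditions make the exponent in \eqref{eq:sign} even.

\begin{theorem}\label{thm:fixed}
The map $C\mapsto(L_1(C),h_C)$ is an isomorphism from $\calE(\ul B)$ onto the group of isomorphism classes of admissible pairs.
\end{theorem}
\begin{proof}
If $h_C=h_{C'}$, then $C^*\otimes C'$ is isomorphic to an object of $\calP(\ul B)$, on which evaluation at $G/1$ is fully faithful. Therefore
\begin{equation}\label{eq:faithful}
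\Hom_{\calK(\ul B)}(C,C')\cong\Hom_B(L_1(C),L_1(C'))^G.
\end{equation}
This proves injectivity.

Next we construct local models. Let $d\in CF_b(\ul B)$, and consider a point $(P,x)$ with $x=y_P$. By Theorem \ref{thm:input}(b), there is a virtual real representation $V$ of $P$ with $\dim V^K=d(K,y_K)$ for all $K\le P$. Let $C_V\in\calK(\ul\Z)$ be the reduced cellular chain complex of the sphere $S^V$, where we use duals for virtual representations. Its fibers are the chain complexes of the spheres $S^{V^K}$. So it is endotrivial with h-marks $\dim V^K$. An element $g$ acts on its homology by the determinant $(-1)^{\dim V-\dim V^g}$.

The Green functor $\ul B_{(x)}$ is the fixed point functor of the local $P$-ring $B_{\ker y}$. All its values are local rings, so a locally constant function on its points is determined by its values at the $y_K$. Hence $C_V$ has h-marks $d$ over $\ul B_{(x)}$. If $d=h_C$, then $C\cong C_V$ over $\ul B_{(x)}$ by Proposition \ref{prop:basic}(c). Thus $(L_1(C),h_C)$ is admissible.

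Conversely, let $(L,d)$ be admissible. Over some $\ul B[1/f]$ with $x(f)\ne0$, the complex $C_V$ has h-marks $d$, and sending the fundamental class to $v$ identifies its homology with $L[1/f]$. We obtain a cover $R'$ of $\ul B$ and an endotrivial complex $C'$ over $R'$ with h-marks $d$. Here $R'=\ul{B'}$ for the faithfully flat $B$-algebra $B'=\prod_i\Map(G/H_i,B)[1/f_i]$, and $L_1(C')\cong L\otimes_BB'$. The tensor powers of $R'$ are the fixed point functors of the tensor powers of $B'$. By \eqref{eq:faithful} for these rings, the descent datum on $L\otimes_BB'$ lifts uniquely to one on $C'$. Lemma \ref{lem:descent} gives a complex $C$ with $h_C=d$ and $L_1(C)\cong L$.
\end{proof}

We write $U(L,d)$ for the complex attached to an admissible pair.

\begin{corollary}\label{cor:fixed}
If $2$ is invertible or zero in $B$, or if $|G|$ is odd, then
\[0\to\Pic(\ul B)\to\calE(\ul B)\xrightarrow{h}CF_b(\ul B)\to0\]
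is exact, and it is split by $d\mapsto U(B,d)$.
\end{corollary}
\begin{proof}
The generator $v=1$ satisfies \eqref{eq:sign}.
\end{proof}

For a field with trivial action, this is \eqref{eq:miller}. We will also need to know how the complexes $U(B,d)$ behave under Frobenius.

\begin{lemma}\label{lem:frob}
Let $S=\ul B$ and let $p$ be a prime.
\begin{enumerate}
\item The restrictions $S_p(K)\to S_p(1)=B_p$ are injective, and $S_p^\infty$ is the fixed point functor of $B_p^\infty$.
\item If $d\in CF_b(S)$ makes all exponents in \eqref{eq:sign} even, then the image of $U(B,d)$ in $\calE(S_p)$ is fixed by $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Injectivity holds because $\Spec B\to\Spec B^K$ is surjective. Write $|K|=qr$, with $q$ a power of $p$ and $r$ prime to $p$. If $b\in B$ has $K$-invariant image in $B_p$, then the $q$-th elementary symmetric function of the elements $gb$, for $g\in K$, lies in $B^K$ and has image $rb^q$. This gives the second claim.

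(b) Take $v=1$ in the proof of Theorem \ref{thm:fixed}. On each member of a cover, $U=U(B,d)$ is then extended from $\ul\Z$, together with the generator $1$ of its homology. So on the induced cover of $S_p$ there is an isomorphism $F^*U\cong U$ preserving that generator. By the injectivity in (a), applied to the tensor powers of $B'$, there is at most one such isomorphism over each tensor power of the cover. Hence it descends.
\end{proof}

\section{The case of perfect Green functors}

In this section $R$ is perfect of characteristic $p$. A \emph{step} is a pair of subgroups $H\triangleleft P$ of index $p$. We put
\[(P/H)^\vee=\Hom(P/H,\F_p),\qquad \ol R(H,P)=\ol R(H)/(ga-a\mid g\in P,\ a\in\ol R(H)).\]
The ring $\ol R(H,P)$ is perfect, and its spectrum is the locus where $P/H$ lies in the inertia group. The computation defining $x_P$ shows that restriction induces a ring homomorphism $\ol R(P)\to\ol R(H,P)$.

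\begin{definition}\label{def:orientation}
An \emph{orientation} of $d\in CF_b(R)$ consists of data (O1) and (O2) satisfying (O3).
\begin{enumerate}[label=(O\arabic*)]
\item Invertible $\ol R(H)$-modules $L_H$ for all $H\le G$, with semilinear conjugation isomorphisms $L_H\to L_{gHg^{-1}}$. These are compatible with products in $G$, and are the identity for $g\in H$.
\item For each step $H\triangleleft P$, an isomorphism
\[\tau_{H,P}\colon L_P\otimes\ol R(H,P)\to L_H\otimes\ol R(H,P)\otimes_{\F_p}\big((P/H)^\vee\big)^{\otimes n},\]
where $n$ is the locally constant function $\frac12(d(H,x)-d(P,x_P))$. These isomorphisms commute with conjugation.
\item Let $(H,x)$ be a point and let $E/H\le I(H,x)$ be isomorphic to $C_p\times C_p$. For $H<M<E$, choose a linear form $\lambda_M$ on $E/H$ with kernel $M/H$, and put
\[n_M=\tfrac12\big(d(M,x_M)-d(E,x_E)\big),\qquad e_M=\Big(\bigotimes_{M'\ne M}(\lambda_{M'}|_{M/H})^{\otimes n_{M'}}\Big)\otimes\lambda_M^{\otimes n_M}.\]
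Then there is an isomorphism $\varphi\colon L_E\otimes_{x_E}k\to L_H\otimes_xk$ such that, on these fibers,
\[\tau_{H,M}\circ\tau_{M,E}=\varphi\otimes e_M\qquad\text{for all }M.\]
\end{enumerate}
For $p=2$, the tensor powers of $(P/H)^\vee$ and the factors $e_M$ are omitted.
\end{definition}

The two sides in (O3) have the same target by the first Borel-Smith condition. Rescaling one of the linear forms multiplies all the $e_M$ by the same scalar, so the choices do not matter. One may think of $e_M$ as the leading term, along $M/H$, of the Euler class $\prod_{M'}\lambda_{M'}^{n_{M'}}$.

Orientations have tensor products and duals, and they pull back along homomorphisms of perfect Green functors. By Remark \ref{rem:change}, they are unchanged by coinduction. The function $0$ has a \emph{trivial} orientation, with $L_H=\ol R(H)$ and $\tau=1$.

\begin{prop}\label{prop:orient}
The modules $L_H(C)$ of an endotrivial complex $C$ extend to an orientation of $h_C$. This construction is compatible with isomorphisms, tensor products and base change.
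\end{prop}
\begin{proof}
Let $p$ be odd. For a homomorphism $\lambda$ from a group to $\F_p$, let $u_\lambda$ be the reduced chain complex of the sphere of the complex character $\exp(2\pi i\lambda/p)$. The complex orientations of the fixed spheres give preferred generators for the homology of its Brauer quotients.

Let $H\triangleleft P$ be a step, and put $Q=P/H$ and $A=\ol R(H,P)$. Then $D=\ol C(H)\otimes A$ is an endotrivial complex over the constant Green functor $\ul A$ for $Q$. Its two homology modules are $L_H(C)\otimes A$ and $L_P(C)\otimes A$. Choose $0\ne\lambda\in Q^\vee$. By Proposition \ref{prop:basic}(c), $D$ is isomorphic to a shift of $u_\lambda^{\otimes n}$ locally on $\Spec A$. This gives local generators $v_H$ and $v_P$, and we set
\[\tau_{H,P}(v_P)=v_H\otimes\lambda^{\otimes n}.\]
Automorphisms of $D$ are scalars, so this is independent of the local isomorphism. It is also independent of $\lambda$. Indeed, for $0<a<p$, the map $z\mapsto z^a$ induces an isomorphism $u_\lambda\to u_{a\lambda}$ over $A$, of degree $a$ on the sphere and of degree $1$ on the fixed sphere. Thus $\tau$ is canonical, and so commutes with conjugation and base change. It is multiplicative, since all h-marks of $u_\lambda$ are even and no signs arise.

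In (O3), the complex $C(H,x)$ of $k[E/H]$-modules has the same h-marks as a shift of $\bigotimes_Mu_{\lambda_M}^{\otimes n_M}$, so the two are isomorphic. By multiplicativity it suffices to consider a single $u_{\lambda_{M'}}$, with $\varphi$ matching the preferred generators. For $M=M'$ we have $\tau_{M,E}=\lambda_{M'}$ and $\tau_{H,M}=1$. For $M\ne M'$ we have $\tau_{M,E}=1$ and $\tau_{H,M}=\lambda_{M'}|_{M/H}$. This is (O3).

For $p=2$, use real sign representations and their mod $2$ fundamental classes in the same argument.
\end{proof}

We first treat the function $0$.

\begin{lemma}\label{lem:end}
The map $\beta$ identifies $R(G)$ with the ring of endomorphisms of the trivial orientation.
\end{lemma}
\begin{proof}
An endomorphism is a conjugation invariant family $a_H\in\ol R(H)$ such that $a_P$ and $a_H$ agree in $\ol R(H,P)$ for every step. The map $\beta$ takes values in these families, and it is injective because $R$ is reduced.

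Given a nonzero family, choose $H$ of largest order with $a_H\ne0$. Then $a_H$ vanishes at every point $(H,x)$ whose inertia group has order divisible by $p$. At every other point, some element of $\tr_1^{W_H}\ol R(H)$ is nonzero by Lemma \ref{lem:points}. So $a_H$ lies in the radical of this ideal of $\ol R(H)^{W_H}$. The ideal is closed under $p$-th roots, so it is radical. Hence $a_H=\beta_H(\tr_H^Gb)$ for some $b\in R(H)$. Subtracting $\beta(\tr_H^Gb)$ changes the family only at subgroups subconjugate to $H$, and we finish by induction.
\end{proof}

\begin{lemma}\label{lem:loctriv}
Every orientation of $0$ becomes trivial on a cover.
\end{lemma}
\begin{proof}
A trivialization consists of finitely many generators satisfying finitely many equations, so it suffices to find one over each $R_{(x)}$. We may therefore assume that $R(G)$ is local and that $\ol R(G)\ne0$. This has two consequences.

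First, $W_H$ is a $p$-group whenever $\ol R(H)\neq0$. Indeed, the $p$-local Burnside ring has an idempotent whose mark at $H$ is $1$ if $O^p(H)=O^p(G)$ and $0$ otherwise \cite{Dre69,Yos83}. Its image in the local ring $R(G)$ is nonzero in $\ol R(G)$, so it equals $1$. Thus $\ol R(H)\ne0$ implies $O^p(G)\le H$.

Second, for $H<G$ every closed point of $\Spec\ol R(H)$ has nontrivial inertia. Indeed, $\tr_1^{W_H}\ol R(H)$ is the image of the proper ideal $\tr_H^GR(H)$ of $R(G)$. So it lies in the Jacobson radical of $\ol R(H)^{W_H}$, and by integrality in that of $\ol R(H)$. Now apply Lemma \ref{lem:points}.

We construct a conjugation invariant family of generators $s_H\in L_H$ with $\tau_{H,P}(s_P)=s_H$, by descending induction on $|H|$. Start with any generator $s_G$. Let $H<G$ with $\ol R(H)\ne 0$. Each step $H\triangleleft P$ gives a section $\tau_{H,P}(s_P)$ of $L_H$ on $\Spec\ol R(H,P)$. We claim that these sections agree at every common point $(H,x)$. If $P/H$ and $P'/H$ are distinct and commute, then both sections are the image of $s_{PP'}$, and they agree by (O3). In general, compare both with a central subgroup of order $p$ in the $p$-group $I(H,x)$.

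In a perfect ring, sums of radical ideals are radical. Hence the sections agree on the scheme-theoretic pairwise intersections. Moreover the radical ideals form a distributive lattice under sum and intersection, so the Chinese remainder theorem gives $t\in L_H$ extending all the sections. Each $gt$, for $g\in W_H$, extends them too. Put $q=|W_H|$. As $\ol R(H)$ is perfect, $s\mapsto s^{\otimes q}$ is a bijection $L_H\to L_H^{\otimes q}$. Define $s_H$ by
\[s_H^{\otimes q}=\bigotimes_{g\in W_H}gt.\]
Then $s_H$ is $W_H$-invariant and extends all the given sections. It is a generator because every closed point lies in some $\Spec\ol R(H,P)$. Finally, transport $s_H$ to the conjugates of $H$.
\end{proof}

\begin{theorem}\label{thm:perfect}
Let $R$ be perfect. Then $\calE(R)$ is isomorphic to the group of pairs consisting of a function $d\in CF_b(R)$ and an isomorphism class of orientations of $d$.
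\end{theorem}
\begin{proof}
Proposition \ref{prop:orient} defines the homomorphism. Note that covers of $R$ and their tensor powers are perfect.

Suppose that $C$ has zero h-marks and trivial orientation. Choose a cover on which $C$ is trivial. By Lemma \ref{lem:end}, a trivialization of the orientation lifts uniquely to a trivialization of $C$ over each tensor power of the cover. It descends, which proves injectivity.

Now take an orientation of $0$ and trivialize it on a cover $R'$. By Lemma \ref{lem:end}, its descent datum is a unit of $(R'\otimes_RR')(G)$ satisfying the cocycle condition. This defines an invertible $R$-module. Its orientation is the given one, by faithfully flat descent along the maps $\ol R(H)\to\ol{R'}(H)$. Twisting by invertible modules, we conclude that once $d$ is realized, every orientation of $d$ is realized.

It remains to realize a function $d$ which has an orientation. We use induction on the number of subgroups $H$ with $R(H)\ne0$. Choose a minimal such $H$, and put $B=R(H)=\ol R(H)$ and $S=R^{[H]}$. Let $I(X)$ be the image of the transfer $R(G/H\times X)\to R(X)$. By minimality, $R(G/H\times X)=\Map(X^H,B)$, and the restriction from $X$ to $G/H\times X$ is $\beta_H$. So $\beta_H(I)$ is the ideal of $W_H$-traces in $S$. By Frobenius reciprocity $I\cap\ker\beta_H$ has square zero, so it vanishes. Hence
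\[R=S\times_TR/I,\qquad\text{where }T=S/\beta_H(I).\]
All four Green functors are perfect. The function $d$ is realized over $S$ by Corollary \ref{cor:fixed}, and over $R/I$ by induction. Choose both realizations to have the given orientation. Their images over $T$ are then isomorphic, by injectivity. Lemma \ref{lem:milnor} gives a complex over $R$ inducing both. Points at conjugates of $H$ come from $S$, and all other points come from $R/I$. So this complex is endotrivial with h-marks $d$.
\end{proof}

\section{Results for arbitrary Green functors}

Let $R$ again be arbitrary. For each prime $p$ we have
\begin{equation}\label{eq:colim}
\calE(R_p^\infty)=\operatorname{colim}\big(\calE(R_p)\xrightarrow{F}\calE(R_p)\xrightarrow{F}\cdots\big),\qquad \Pic(R_p^\infty)=\Pic(R_p)[1/p].
\end{equation}
The second formula holds because an invertible module is given by a unit cocycle on a cover, so that $F$ acts on $\Pic(R_p)$ as multiplication by $p$. Frobenius is the identity on spectra, so it preserves h-marks. In particular, a function is realized over $R_p$ if and only if it is realized over $R_p^\infty$.

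By N\"obeling's theorem \cite{Nob68}, the bounded integer-valued functions on any set form a free abelian group. Thus every subgroup of $CF(R)$ is free, and $\calE(R)\to\im(h)$ always splits.

\begin{corollary}\label{cor:two}
If $p$ is nilpotent in $R$, then $d\in CF_b(R)$ is realized if and only if it has an orientation over $R_p^\infty$. For $p=2$ this always holds, so there is a split exact sequence
\[0\to\Pic(R)\to\calE(R)\xrightarrow{h}CF_b(R)\to0.\]
\end{corollary}
\begin{proof}
Combine Lemma \ref{lem:nil}, Theorem \ref{thm:perfect} and \eqref{eq:colim}. For $p=2$, Definition \ref{def:orientation} does not depend on $d$, so the trivial orientation will do.
\end{proof}

\subsection{The image of the h-mark homomorphism}

Let $\Pi$ be the set of primes which divide $|G|$ and are not invertible in $R(G)$. Put $n=\prod_{p\in\Pi}p$ and $m=\lcm\{m_p(G)\mid p\in\Pi\}$. Thus $m$ divides $m(G)$.

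\begin{definition}\label{def:orientable}
A function $d\in CF_b(R)$ is \emph{orientable} if there are invertible $\ol R(H)$-modules $L_H$, with conjugation maps as in (O1), such that:
\begin{enumerate}
\item each pair $(L_H,d)$ is admissible for the $W_H$-ring $\ol R(H)$;
\item for each $p\in\Pi$, the modules $L_H\otimes\ol R(H)_p^\infty$ extend to an orientation of $d$ over $R_p^\infty$.
\end{enumerate}
The orientable functions form a subgroup $CF_{or}(R)$. We also define
\[\Ob(R)=\coker\Big(\Pic(\wt R)\times\prod_{p\in\Pi}\Pic(R_p)\to\prod_{p\in\Pi}\Pic(\wt R_p)\Big),\]
where $\wt R_p$ means $(\wt R)_p$ and the map is the difference of the base change maps.
\end{definition}

Let $d$ be orientable. It is realized by some $U\in\calE(\wt R)$, by Theorem \ref{thm:fixed}. For each $p\in\Pi$ it is realized by some $C_p\in\calE(R_p)$, by Theorem \ref{thm:perfect} and \eqref{eq:colim}. Over $\wt R_p$ the difference $U-C_p$ has zero h-marks, so it lies in $\Pic(\wt R_p)$. We define
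\[\delta(d)=[(U-C_p)_{p\in\Pi}]\in\Ob(R).\]
Since $U$ and $C_p$ are unique up to invertible modules, $\delta$ is a well-defined homomorphism.

\begin{theorem}\label{thm:main}
For every commutative Green functor $R$, the following sequence is exact:
\[0\to\Pic(R)\to\calE(R)\xrightarrow{h}CF_{or}(R)\xrightarrow{\delta}\Ob(R).\]
\end{theorem}
\begin{proof}
For $C\in\calE(R)$, the modules $L_H(C)$ show that $h_C$ is orientable, by Theorem \ref{thm:fixed} and Proposition \ref{prop:orient}. Taking $U$ and $C_p$ to be the images of $C$ gives $\delta(h_C)=0$.

Suppose that $\delta(d)=0$. We can then choose $U$ and the $C_p$ so that they agree over each $\wt R_p$. By Lemma \ref{lem:ghost}(a), the ideal $J=n^N\wt R$ lies in $n\beta(R)$ for large $N$. We have
\[\beta(R)=\wt R\times_{\wt R/J}\beta(R)/J.\]
Modulo nilpotent elements, $\beta(R)/J$ and $\wt R/J$ become $\prod_{p\in\Pi}R_p$ and $\prod_{p\in\Pi}\wt R_p$. By Lemma \ref{lem:nil}, the $C_p$ lift to a complex over $\beta(R)/J$ which agrees with $U$ over $\wt R/J$. Lemma \ref{lem:milnor} gives a complex over $\beta(R)$ with image $U$. Every point comes from $\wt R$, so this complex is endotrivial with h-marks $d$. It lifts to $R$ by Lemma \ref{lem:nil}.
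\end{proof}

\subsection{The cokernel}

We will use the following consequence of Lemma \ref{lem:frob}(a) and Theorem \ref{thm:fixed}.
\begin{enumerate}[label=$(*)$]
\item Let $U=(U(L_H,d))_{[H]}\in\calE(\wt R)$. If $C\in\calE(R_p^\infty)$ has h-marks $d$, and $L_H(C)$ is equivariantly isomorphic to $L_H\otimes\ol R(H)_p^\infty$ for all $H$, then $U$ and $C$ agree over $\wt R_p^\infty$.
\end{enumerate}

\begin{theorem}\label{thm:exponent}
We have $m\cdot CF_b(R)\subseteq\im(h)$. In particular, $\calE(R)\cong\Pic(R)\times CF_b(R)$ as abstract groups.
\end{theorem}
\begin{proof}
Let $d\in CF_b(R)$ and $p\in\Pi$. We construct an orientation of $md$ over $R_p^\infty$ in which every $L_H$ is trivial and $\tau$ has coefficients in $\F_p$. For $p=2$, take the trivial orientation.

For odd $p$, we choose a basis vector of $((P/H)^\vee)^{\otimes m}$ for each step, compatibly with conjugation, and let $\tau_{H,P}$ be its tensor power with exponent $\frac12(d(H,x)-d(P,x_P))$. If a Sylow $p$-subgroup $S$ is not cyclic, then $p-1$ divides $m$. The vector $\lambda^{\otimes m}$ is then independent of $\lambda\ne0$, and we choose it. The elements $e_M$ for $md$ are tensor products of powers of these vectors, so (O3) holds with $\varphi=1$.

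If $S$ is cyclic, then (O3) is vacuous. It suffices to show that $D=N_G(H)\cap N_G(P)$ acts trivially on $((P/H)^\vee)^{\otimes m}$. Let $Q$ be a Sylow $p$-subgroup of $P$; we may assume $Q\le S$. By the Frattini argument $D=PN_D(Q)$, so $D$ acts on $P/H$ through a subquotient of $N_G(Q)/C_G(Q)$. By Burnside's fusion theorem, this last group is a quotient of $N_G(S)/C_G(S)$. Its order therefore divides $m$, as required.

Let $C\in\calE(R_p^\infty)$ correspond to this orientation. The orientation is isomorphic to its Frobenius pullback, so $F$ fixes $C$. By \eqref{eq:colim}, $C$ is then the image of some $C'\in\calE(R_p)$ under the canonical map $R_p\to R_p^\infty$.

Since $m$ is even if $2\in\Pi$, all exponents in \eqref{eq:sign} for $md$ are even. So $U=(U(\ol R(H),md))_{[H]}$ exists, and $md$ is orientable. By $(*)$ and \eqref{eq:colim}, we have $F^NC'=F^NU$ over $\wt R_p$ for large $N$, and $F^NU=U$ there by Lemma \ref{lem:frob}(b). Taking $C_p=F^NC'$ gives $\delta(md)=0$.

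Finally, $\im(h)$ and $CF_b(R)$ are free abelian groups of the same rank, which gives the last statement.
\end{proof}

\begin{theorem}\label{thm:vanishing}
The image of $\delta$ is annihilated by the $\Pi$-part of $m$. We have $\delta=0$, and hence a split exact sequence
\[0\to\Pic(R)\to\calE(R)\xrightarrow{h}CF_{or}(R)\to0,\]
in each of the following cases.
\begin{enumerate}
\item No prime in $\Pi$ divides $m$. This holds if $p$ is odd and either $R$ is a $\Z_{(p)}$-algebra or $G$ is a $p$-group.
\item Some prime is nilpotent in $R$.
\item Every $R(H)$ is a finitely generated abelian group.
\item $R$ is a fixed point functor.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $d$ be orientable, with modules $L_H$. Take $U=(U(L_H,d))_{[H]}$, and let $C_p^\infty\in\calE(R_p^\infty)$ correspond to the given orientation. By $(*)$, the image of $U-C_p$ in $\Pic(\wt R_p)[1/p]$ comes from the element $C_p^\infty-C_p$ of $\Pic(R_p)[1/p]$. So a $p$-power multiple of $U-C_p$ comes from $\Pic(R_p)$. Thus $\delta(d)$ is annihilated by a power of $n$. It is annihilated by $m$ by Theorem \ref{thm:exponent}. This proves the first claim and (a).

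In case (b), either $\Pi$ is empty or Corollary \ref{cor:two} applies. In case (c), the values of $R_p$ and $\wt R_p$ are finite reduced rings. These Green functors are therefore perfect, and we may take $C_p=C_p^\infty$. In case (d), $d$ is realized by $U(L_1,d)$.
\end{proof}

\section{Optimality}

We give one example for each line in the definition of $m_p(G)$.

\begin{example}\label{ex:two}
Let $C_2$ act trivially on $O=\Z[(1+\sqrt{-7})/2]$. The Brauer quotient of $\ul O$ at $C_2$ is $O/2=\F_2\times\F_2$. Let $d$ be $0$ at the trivial subgroup, and let it take the values $1$ and $0$ on the two primes at $C_2$. The Borel-Smith conditions are vacuous here. If $(L,d)$ were admissible, the generator of $C_2$ would act on $L$ by $-1$ at one prime and by $1$ at the other. Since $O$ is a domain of characteristic zero, this is impossible. So $d$ is not realized.
\end{example}

The next example reflects Swan's computation of the $p$-period of a finite group \cite{Swa60}.

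\begin{example}\label{ex:cyclic}
Let $Q$ have odd prime order $p$, and let $g$ be a $p'$-element acting on $Q$ by an automorphism of order $e$. Let $R$ be the Burnside functor of $Q\rtimes\langle g\rangle$, so that every $\ol R(H)$ is $\Z$. Let $d$ be $2$ at the trivial subgroup and $0$ elsewhere. All Sylow subgroups are cyclic, so $d\in CF_b(R)$.

Suppose that $h_C=jd$. Each $W_H$ acts on $L_H(C)\cong\Z$ by signs. Its $2$-elements act trivially by \eqref{eq:sign}, so the action is trivial. The map $\tau_{1,Q}$ is then a $g$-equivariant isomorphism $\F_p\to(Q^\vee)^{\otimes j}$. Hence $e$ divides $j$.
\end{example}

For a noncyclic Sylow subgroup the obstruction is a cross-ratio, and it already occurs in characteristic $p$.

\begin{prop}\label{prop:cross}
Let $p$ be odd and $E=C_p\times C_p$. There are a Green functor $R$ for $E$ with $pR=0$ and a function $d\in CF_b(R)$ such that $jd$ is realized only if $p-1$ divides $j$.
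\end{prop}
\begin{proof}
Let $(a,b)\in E=\F_p^2$ act on $B=\F_p[s,t,u,v]$ by fixing $s$ and $t$ and by
\[u\mapsto u+at,\qquad v\mapsto v+b(t-s^2+s).\]
Put $Y=\Spec B$, $M_1=\{b=0\}$ and $M_2=\{a=0\}$. The fixed loci $Y^{M_1}=\{t=0\}$ and $Y^{M_2}=\{t=s^2-s\}$ are affine spaces. Every other nontrivial subgroup has fixed locus $\{t=0,\ s^2=s\}$, which has two components.

For $K\le E$, let $Y_K$ be the union of the $Y^M$ with $1\ne M\le K$. Define
\[R(K)=\{f\in B^K\mid f\text{ is locally constant on }Y_K(\ol{\F}_p)\}.\]
In particular $R(1)=B$. These rings are stable under restriction and conjugation. We claim that proper transfers into $K$ vanish on $Y_K$. This is clear for transfers from $1$. If $M$ has order $p$ and $f\in R(M)$, then $\tr_M^Ef$ vanishes on $Y^{M'}$ for each complement $M'$ of $M$. It vanishes on $Y^M$ because $E$ preserves the components of $Y^M$. Thus $R$ is a Green subfunctor of $\ul B$.

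By Lemma \ref{lem:points}, an element of $R(K)$ which vanishes on $Y_K$ has a power in $\tr_1^KB$. So for $K\neq1$, the reduced quotient of $\ol R(K)$ is the ring of locally constant $\F_p$-valued functions on $Y_K$. It is $\F_p$ for $K=M_1,M_2,E$. For the other subgroups of order $p$ it is $\F_p\times\F_p$, with the factors distinguished by $s$.

Let $\zeta$ generate $\F_p^\times$. Let $M_3$ and $M_4$ be the kernels of $\lambda_3=\zeta a+b$ and $\lambda_4=a+b$. Define $d$ to be $2$ on the component $s=1$ at $M_3$, to be $-2$ on the component $s=1$ at $M_4$, and to be $0$ elsewhere. Then $d$ is Borel-Smith.

Suppose that $jd$ is realized, so that it has an orientation over $R_p^\infty$. The modules $L_1$, $L_{M_1}$, $L_{M_2}$ and $L_E$ are free, since they are defined over a perfected polynomial ring or over $\F_p$. Choose bases. For $i=1,2$, the map $\tau_{1,M_i}$ is a unit on the perfection of the affine space $Y^{M_i}$, so it is a constant. The map $\tau_{M_i,E}$ is a constant as well. Let $c_i\in\F_p^\times$ be their product.

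At the fixed point $(0,0,0,0)$, condition (O3) gives $c_1=c_2$. At the fixed point $(1,0,0,0)$ it gives
\[\frac{c_1}{c_2}=\frac{e_{M_1}}{e_{M_2}}=\left(\frac{(\lambda_3/\lambda_4)|_{M_1}}{(\lambda_3/\lambda_4)|_{M_2}}\right)^{j}=\zeta^j.\]
Hence $p-1$ divides $j$.
\end{proof}

\begin{theorem}\label{thm:optimal}
For every finite group $G$ there is a commutative Green functor $R$ such that $CF_b(R)/\im(h)$ has exponent exactly $m(G)$. In particular, $h\colon\calE(R)\to CF_b(R)$ is surjective for all $R$ if and only if $G$ is cyclic of odd order.
\end{theorem}
\begin{proof}
Let $p$ divide $|G|$, and let $S$ be a Sylow $p$-subgroup. If $p=2$, use Example \ref{ex:two} for a subgroup of order $2$. If $p$ is odd and $S$ is cyclic, then $N_G(S)/C_G(S)$ is a cyclic $p'$-group acting faithfully on the subgroup $Q\le S$ of order $p$. Use Example \ref{ex:cyclic}, with $g$ a $p'$-element lifting a generator. If $p$ is odd and $S$ is not cyclic, then $S$ contains $C_p\times C_p$, and we use Proposition \ref{prop:cross}.

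In each case the cokernel of $h$ has an element of order divisible by $m_p(G)$. Coinduce these Green functors to $G$ and take their product. By Remark \ref{rem:change} and Theorem \ref{thm:exponent}, the resulting cokernel has exponent $m(G)$.

If $m(G)=1$, then $|G|$ is odd and each Sylow subgroup is cyclic and central in its normalizer. By Burnside's normal complement theorem $G$ is nilpotent, hence cyclic. Conversely, a cyclic group of odd order has $m(G)=1$.
\end{proof}

Finally, we show that $\delta$ cannot be omitted from Theorem \ref{thm:main}.

\begin{example}\label{ex:delta}
Let $O$ be as in Example \ref{ex:two}. It is a principal ideal domain, and $2O=\mathfrak p_1\mathfrak p_2$. Let $G=C_2$ act on $B=O[s,t,u]/(st-u^2-1)$ by negating the variables, and let $A$ and $N$ be the even and odd parts of $B$. Then $\Spec A$ is the complement of an irreducible conic in $\mathbb P^2_O$, and likewise modulo each $\mathfrak p_i$. So $\Pic(A)$ and $\Pic(A/\mathfrak p_i)$ have order $2$, and each is generated by the class of $N$.

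Define $R\subseteq\ul B$ by $R(1)=B$ and $R(G)=O+2A$, so that $\ol R(G)=O/2$. Let $d$ be $1$ at $(G,\mathfrak p_1)$ and $0$ elsewhere. At each prime of $B$, one of $s,t,u$ is a unit. Hence the trivial modules $L_H$ satisfy \eqref{eq:sign}, and $d$ is orientable.

Suppose that $C$ realizes $d$. By \eqref{eq:sign}, after multiplying by one of the variables if necessary, $L_1(C)$ has an invariant generator at each prime over $2$. Away from $2$, the extension $A\subseteq B$ is Galois. So $L_1(C)=B\otimes_AL$ for an invertible $A$-module $L$. Let $\sigma$ be the sign representation. By Theorem \ref{thm:fixed}, the image of $C$ over $\ul B$ is
\[C_{1-\sigma}\otimes(\ul B\otimes_AN\otimes_AL)\ \text{ over }O_{\mathfrak p_1},\qquad \ul B\otimes_AL\ \text{ over }O_{\mathfrak p_2}.\]
The homology of its Brauer quotient at $G$ is therefore $N\otimes L$ over $A/\mathfrak p_1$ and $L$ over $A/\mathfrak p_2$. Both modules are extended from $\F_2$, because $C$ is defined over $R$, so both are free. The first forces $L\cong N$ and the second forces $L\cong A$, a contradiction. Thus $\delta(d)\ne0$.
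\end{example}

\begin{thebibliography}{FLM01}

\bibitem[Bal15]{Bal15} P. Balmer, \emph{Stacks of group representations}, J. Eur. Math. Soc. 17 (2015), 189--228.

\bibitem[Bau89]{Bau89} S. Bauer, \emph{A linearity theorem for group actions on spheres with applications to homotopy representations}, Comment. Math. Helv. 64 (1989), 167--172.

\bibitem[BS17]{BS17} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017), 329--423.

\bibitem[Bou97]{Bou97} S. Bouc, \emph{Green functors and $G$-sets}, Lecture Notes in Math. 1671, Springer, 1997.

\bibitem[tD87]{tD87} T. tom Dieck, \emph{Transformation groups}, de Gruyter, 1987.

\bibitem[tDP82]{tDP82} T. tom Dieck and T. Petrie, \emph{Homotopy representations of finite groups}, Publ. Math. IH\'ES 56 (1982), 129--169.

\bibitem[DH81]{DH81} R. M. Dotzel and G. C. Hamrick, \emph{$p$-group actions on homology spheres}, Invent. Math. 62 (1981), 437--442.

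\bibitem[Dre69]{Dre69} A. Dress, \emph{A characterisation of solvable groups}, Math. Z. 110 (1969), 213--217.

\bibitem[FLM01]{FLM01} H. Fausk, L. G. Lewis, Jr., and J. P. May, \emph{The Picard group of equivariant stable homotopy theory}, Adv. Math. 163 (2001), 17--33.

\bibitem[Fuh25]{Fuh25} Y. Fuhrmann, \emph{Modular fixed points in equivariant homotopy theory}, arXiv:2506.21413.

\bibitem[GM26]{GM26} J. O. G\'omez and S. K. Miller, \emph{The classification of integral endotrivial complexes}, preprint, 2026.

\bibitem[Kra20]{Kra20} A. Krause, \emph{The Picard group in equivariant homotopy theory via stable module categories}, arXiv:2008.05551.

\bibitem[Lur17]{Lur17} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[MS16]{MS16} A. Mathew and V. Stojanoska, \emph{The Picard group of topological modular forms via descent theory}, Geom. Topol. 20 (2016), 3133--3217.

\bibitem[Mil25]{Mil25} S. K. Miller, \emph{The classification of endotrivial complexes}, Adv. Math. 478 (2025), 110404; arXiv:2403.04088.

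\bibitem[Mil71]{Mil71} J. Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Stud. 72, Princeton University Press, 1971.

\bibitem[N\"ob68]{Nob68} G. N\"obeling, \emph{Verallgemeinerung eines Satzes von Herrn E. Specker}, Invent. Math. 6 (1968), 41--55.

\bibitem[Swa60]{Swa60} R. G. Swan, \emph{The $p$-period of a finite group}, Illinois J. Math. 4 (1960), 341--346.

\bibitem[Th\'e88]{The88} J. Th\'evenaz, \emph{Some remarks on $G$-functors and the Brauer morphism}, J. Reine Angew. Math. 384 (1988), 24--56.

\bibitem[Yos83]{Yos83} T. Yoshida, \emph{Idempotents of Burnside rings and Dress induction theorem}, J. Algebra 80 (1983), 90--105.

\end{thebibliography}

\end{document}
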